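\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\newcommand{\hf}{\widetilde{f}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\dg}{\operatorname{dg}}
\renewcommand{\H}{\mathrm{H}}

\title[Nikulin's inequality and cubes in non-simple polytopes]{Nikulin's inequality and unavoidable cubes\\ in non-simple polytopes}
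\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai conjectured in 1990 that every convex polytope of high dimension has a large face that is a simplex or a cube. For simple polytopes this is a theorem, and Nikulin's inequality explains why their faces are small on average. We use a numerical decomposition of the Kazhdan--Lusztig--Stanley function, in the spirit of the theory of Chow functions, to extend Nikulin's inequality for $2$-faces to all convex polytopes. The extension is an exact identity with non-negative error terms. We deduce the triangle--cube case of Kalai's conjecture for all polytopes that are not exponentially degenerate. In particular, it holds for $d$-polytopes in which every face of dimension about $\varepsilon d/\log d$ lies in at most $(1+\varepsilon)d$ facets, with no condition on the smaller faces. We do not settle the conjecture in full.
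\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

\subsection{Overview}

It follows from Euler's formula that every $3$-polytope has a $2$-face with at most five vertices. Kalai \cite{kalai} showed that every $5$-polytope has a $2$-face that is a triangle or a quadrilateral, and he proposed the following generalization. (Throughout, cubes are understood up to combinatorial equivalence.)

\begin{conjecture}[Cube--simplex conjecture \cite{kalai}]\label{conj:kalai}
For all $\ell$ and $k$, every polytope of sufficiently high dimension has a face that is an $\ell$-simplex or a $k$-cube.
\end{conjecture}

For simple polytopes, Kalai proved the case $\ell=2$, and De Loera, Fang, Guo, Lu, and Zheng \cite{deloera} recently proved the whole conjecture. For general polytopes, they record that it is known only for $\ell,k\leq 2$. Thus it is not known whether a triangle-free polytope of high dimension must have a $3$-cube as a face. In dimension at least $15$ there is always a $3$-face with at most $13$ facets \cite{deloera}, which improves a result of Meisinger, Kleinschmidt, and Kalai \cite{mkk}.

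The advantage of simple polytopes is an inequality of Nikulin \cite{nikulin}, which says that their low-dimensional faces are, on average, not much larger than cubes. Khovanskii \cite{khovanskii} extended it to polytopes that are \emph{simple in edges}, meaning that each edge lies in exactly $d-1$ facets, where $d$ is the dimension. The purpose of this paper is to remove the simplicity assumption from the inequality for $2$-faces, and to apply the result to Conjecture~\ref{conj:kalai}.

Our method has a parallel in the theory of Chow functions of Ferroni, Matherne, and Vecchi \cite{fmv}. Their \emph{numerical canonical decomposition} \cite[Theorems~3.9 and~3.10]{fmv} writes the Chow function of a poset as a sum, over chains, of products of pieces of a Kazhdan--Lusztig--Stanley (KLS) function. The non-negativity of the KLS function is then the only deep input needed to obtain inequalities, and all remaining work takes place in the incidence algebra. Like them, we rely on this non-negativity, but we decompose the KLS function of a polytope itself. We write it as a sum over chains of products of its own middle coefficients, and read off inequalities from the non-negativity of the summands.

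\subsection{Main results}

Let $\PP$ be a $d$-polytope. Give each face $t$ the weight $\omega(t)$ obtained by evaluating at $1$ the toric $g$-polynomial of the face of the polar polytope that corresponds to $t$. This is a positive integer, and it equals $1$ if $t$ lies in exactly $d-\dim t$ facets. If $t$ is a $2$-face, let $m(t)$ be its number of vertices.

\begin{theorem}\label{thm:nikulin-intro}
Let $\PP$ be any polytope of dimension $d\geq 3$. Then
\begin{equation}\label{eq:nikulin}
\sum_{\dim t=2}\bigl(m(t)-4\bigr)\,\omega(t)\;\leq\;\sum_{\dim e=1}\omega(e).
\end{equation}
If every edge of $\PP$ lies in at most $N$ facets, then the $\omega$-weighted average of $m(t)$ over the $2$-faces is at most $4N/(d-2)$.
\end{theorem}

When $N=d-1$ all of these weights equal $1$, and we recover the bound of Nikulin and Khovanskii in even dimensions. We actually prove an identity (Theorem~\ref{thm:identity}) in which the slack in \eqref{eq:nikulin} appears explicitly. One of its terms detects the failure of simplicity, and this is what allows us to find cubes.

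To state our main result we need to measure how far a polytope is from being simple. Let $\H_\PP(x)$ be the Eulerian Chow polynomial of $\PP$, and let $h_\PP(x)$ be the toric $h$-polynomial of the polar of $\PP$, which is the first summand in the numerical canonical decomposition of $\H_\PP(x)$. We define the \emph{degeneracy} of $\PP$ by
\[
\dg(\PP)=d!\,\frac{h_\PP(1)}{\H_\PP(1)}.
\]
The denominator is the number of complete flags of faces. If $\PP$ is simple, then $\dg(\PP)=1$.

\begin{theorem}\label{thm:main}
Fix integers $k\geq2$ and $B\geq0$, and set $K=24k(B+1)2^kk!$ and $c=1/(6K^2)$. Let $\PP$ be a $d$-polytope such that
\[
\dg(\PP)<c\,(1+c)^{d-1}.
\]
Then $\PP$ has a face that is a $k$-cube, or an edge that lies in more than $B$ triangles.
\end{theorem}

For $B=0$ the conclusion is exactly the case $\ell=2$ of Conjecture~\ref{conj:kalai}. The hypothesis can be checked without computing any $g$-polynomials.

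\begin{corollary}\label{coro:main}
For all $k\geq 2$ and $B\geq 0$ there are $\varepsilon>0$ and $d_0$ with the following property. Let $\PP$ be a polytope of dimension $d\geq d_0$ that satisfies one of these conditions.
\begin{enumerate}[\normalfont(i)]
\item For some $h\leq\varepsilon d/\log d$, every $h$-face of $\PP$ lies in at most $(1+\varepsilon)d$ facets.
\item Some sufficiently small generic displacement of the facets of $\PP$ multiplies the number of vertices by at most $e^{\varepsilon d}$.
\end{enumerate}
Then $\PP$ has a face that is a $k$-cube, or an edge that lies in more than $B$ triangles.
\end{corollary}

Simple polytopes, and polytopes simple in edges, are the cases $h=0$ and $h=1$ of (i) with the least possible number of facets. In (i) the vertices, the edges, and all other faces of dimension below $h$ may lie in arbitrarily many facets.

We fall short of Conjecture~\ref{conj:kalai} in two respects. We need a bound on the degeneracy, and for $\ell\geq3$ we produce many triangles on a common edge, rather than a simplex. See Section~\ref{sec:six}.

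\subsection{Paper outline}

Section~\ref{sec:two} collects the facts about KLS functions and Chow functions that we use. In Section~\ref{sec:three} we prove the numerical decomposition, and in Section~\ref{sec:four} we derive Theorem~\ref{thm:nikulin-intro} from it. Section~\ref{sec:five} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{coro:main}. We close with some remarks in Section~\ref{sec:six}.

\section{Preliminaries}\label{sec:two}

\subsection{The incidence algebra of a face lattice}

Let $P$ be the face lattice of a $d$-polytope $\PP$, with minimum $\zero=\varnothing$ and maximum $\one=\PP$. We write $\rho_{st}$ for the rank of the interval $[s,t]$, so that $\rho_{\zero t}=\dim t+1$. Every interval of $P$ is the face lattice of a polytope. Intervals of rank $2$ have four elements. An interval $[s,t]$ of rank $3$ is the face lattice of a polygon, and we denote its number of vertices by $m_{st}$.

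An element $a$ of the incidence algebra assigns a real number, or a polynomial, $a_{st}$ to each pair $s\leq t$. The product is $(ab)_{st}=\sum_{s\leq w\leq t}a_{sw}b_{wt}$, and the identity is denoted by $\delta$. For real-valued elements we write
\[
a\leq b\quad\text{if $a_{st}\leq b_{st}$ for all $s\leq t$},\qquad\qquad
a\preceq b\quad\text{if $a_{\zero t}\leq b_{\zero t}$ for all $t$}.
\]
Both relations are preserved under multiplication on the right by a non-negative element. The first is also preserved under multiplication on the left by such an element.

Let $U$ and $V$ be the indicator functions of the intervals of rank $1$ and of rank $3$. Then $(U^j)_{st}$ counts the maximal chains of $[s,t]$ if $\rho_{st}=j$, and is zero otherwise. In particular $\frac12U^2$ is the indicator function of the intervals of rank $2$. The element
\[
X=\tfrac12U^3-4V
\]
takes the value $m_{st}-4$ on intervals of rank $3$, and vanishes elsewhere.

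\subsection{KLS functions and Chow functions}

We follow the conventions of \cite{stanley-local,fmv}, and use the Eulerian kernel $\kappa_{st}=(x-1)^{\rho_{st}}$. Write $a^{\rev}_{st}(x)=x^{\rho_{st}}a_{st}(x^{-1})$. The \emph{right KLS function} is the unique element $f$ such that
\begin{equation}\label{eq:kls}
f_{ss}=1,\qquad \deg f_{st}<\tfrac12\rho_{st}\ \text{ for $s<t$},\qquad f^{\rev}=\kappa f.
\end{equation}
The polynomial $f_{st}$ is the toric $g$-polynomial of a polytope whose face lattice is the dual of $[s,t]$. It equals $1$ if $\rho_{st}\leq2$, and $1+(m_{st}-3)x$ if $\rho_{st}=3$. We set
\[
\Omega=f(1),\qquad\text{so that}\qquad \omega(t)=\Omega_{t\one}.
\]
The following theorem contains everything we need from Hodge theory.

\begin{theorem}\label{thm:inputs}
Let $\QQ$ be a polytope, with toric $g$-polynomial $g(\QQ,x)$.
\begin{enumerate}[\normalfont(i)]
\item The coefficients of $g(\QQ,x)$ are non-negative.
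\item If $\QQ'$ is a face of $\QQ$, then $g(\QQ',1)\leq g(\QQ,1)$.
\item If $\QQ_1,\dots,\QQ_r$ are the maximal cells of a polyhedral subdivision of $\QQ$, then $g(\QQ,1)\leq\sum_i g(\QQ_i,1)$.
\end{enumerate}
\end{theorem}

Part (i) is Karu's theorem \cite{karu}. Parts (ii) and (iii) are obtained by setting $x=1$ in the monotonicity theorems of Braden and MacPherson \cite{braden-macpherson} and of Stanley \cite[Theorem~7.9(a)]{stanley-local}. These were first proved for rational polytopes, and they hold in general by \cite[Section~1]{braden}. We also use that a pyramid has the same $g$-polynomial as its base, so that $g=1$ for a simplex.

The Chow function $\H$ of the kernel $\kappa$ satisfies the numerical canonical decomposition \cite[Theorem~3.9]{fmv}
\[
\H_{st}=\frac{f^{\rev}_{st}-f_{st}}{x-1}+\sum_{s<w<t}\H_{sw}\,\frac{f^{\rev}_{wt}-xf_{wt}}{x-1}\qquad(s<t).
\]
For $[s,t]=P$, the left-hand side is $\H_\PP(x)$ and the first summand on the right is $h_\PP(x)$. By \cite[Theorem~5.4]{fmv}, $\H_\PP(x)$ is the $h$-polynomial of the barycentric subdivision. Moreover, $f^{\rev}=\kappa f$ gives $h_\PP(x)=\sum_{t>\zero}(x-1)^{\rho_{\zero t}-1}f_{t\one}(x)$. Therefore
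\begin{equation}\label{eq:dg}
\dg(\PP)=d!\,\frac{(U\Omega)_{\zero\one}}{(U^{d+1})_{\zero\one}}.
\end{equation}

\section{A numerical decomposition of the KLS function}\label{sec:three}

\subsection{Middle coefficients}

It is convenient to homogenize. Define
\[
\hf_{st}(u,v)=v^{\rho_{st}}f_{st}(u/v),\qquad E(y)_{st}=y^{\rho_{st}}.
\]
The last condition in \eqref{eq:kls} becomes
\begin{equation}\label{eq:reflection}
\hf(v,u)=E(u-v)\,\hf(u,v).
\end{equation}

\begin{definition}
For $i\geq0$, let $(\tau_i)_{st}$ be the coefficient of $x^i$ in $f_{st}$ if $\rho_{st}=2i+1$, and zero otherwise. Set
\[
T(y)=\sum_{i\geq0}(i+1)\,\tau_i\,y^i.
\]
\end{definition}

Thus $\tau_0=U$, and $(\tau_1)_{st}=m_{st}-3$ on intervals of rank $3$. Each $\tau_i$ is non-negative by Theorem~\ref{thm:inputs}(i). Hence, for $y\geq0$,
\begin{equation}\label{eq:T-bounds}
0\leq T(y)-U\leq y\,T'(y)\qquad\text{and}\qquad T'(y)\geq2\tau_1.
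\end{equation}

The next lemma generalizes McMullen's formula for the sum of the $h$-vectors of the vertex links of a simplicial complex. To our knowledge it goes back, in dual and coefficientwise form, to an argument of Kalai recorded in the appendix of \cite{braden}. We include a short proof. Put $\partial=\partial_u+\partial_v$.

\begin{lemma}\label{lemma:ode}
We have $\partial\hf(u,v)=\hf(u,v)\,T(uv)$.
\end{lemma}

\begin{proof}
Let $A=\hf^{-1}\,\partial\hf$. Since $\partial E(u-v)=0$, equation~\eqref{eq:reflection} shows that $A(v,u)=A(u,v)$. Clearly $A_{ss}=0$. For $s<t$ and $\rho=\rho_{st}$, the polynomial
\[
A_{st}=\partial\hf_{st}+\sum_{s<w<t}(\hf^{-1})_{sw}\,\partial\hf_{wt}
\]
is homogeneous of degree $\rho-1$. On a non-trivial interval of rank $r$, each of $\hf$, $\hf^{-1}$, and $\partial\hf$ has degree at most $(r-1)/2$ in $u$. So $A_{st}$ has degree at most $(\rho-1)/2$ in $u$, and by symmetry also in $v$. It follows that $A_{st}=0$ if $\rho$ is even, and that $A_{st}$ is a multiple of $u^iv^i$ if $\rho=2i+1$. In the latter case the terms of the sum over $w$ have degree less than $i$ in $u$. The multiple is therefore the coefficient of $u^iv^i$ in $\partial\hf_{st}$, which is $(i+1)(\tau_i)_{st}$.
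\end{proof}

\subsection{The decomposition}

For real numbers $0\leq a\leq b$, define
\[
\Gamma(a,b)=\delta+\sum_{r\geq1}\ \int_{a\leq p_1\leq\dots\leq p_r\leq b}T(p_1^2)\cdots T(p_r^2)\,dp_1\cdots dp_r.
\]
The sum is finite, because $T$ vanishes on trivial intervals. We have
\[
\partial_b\Gamma(a,b)=\Gamma(a,b)\,T(b^2),\qquad \partial_a\Gamma(a,b)=-T(a^2)\,\Gamma(a,b),
\]
and consequently $\Gamma(a,b)\Gamma(b,b')=\Gamma(a,b')$. Since $T(p^2)\geq U$, we also have
\begin{equation}\label{eq:gamma-lower}
\Gamma(a,b)\geq\exp\bigl((b-a)U\bigr).
\end{equation}

\begin{theorem}[Numerical decomposition]\label{thm:decomposition}
For all $p\geq 0$ we have $\hf(p,p)=\Gamma(0,p)$. In particular, $\Omega=\Gamma(0,p)\Gamma(p,1)$ for $0\leq p\leq1$, and
\[
\Omega_{st}=\sum_{s=w_0<w_1<\dots<w_r=t}\ \prod_{j=1}^r\frac{T(1)_{w_{j-1}w_j}}{\rho_{sw_j}}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:ode}, the function $p\mapsto\hf(p,p)$ satisfies the same linear differential equation as $p\mapsto\Gamma(0,p)$, and both equal $\delta$ at $p=0$. The last formula follows by evaluating the integrals, since $T(p^2)_{ww'}=p^{\rho_{ww'}-1}\,T(1)_{ww'}$.
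\end{proof}

\section{Nikulin's inequality for arbitrary polytopes}\label{sec:four}

\subsection{Levels and their moments}

We say that the coefficient of $x^i$ in $f_{st}$ has \emph{level} $\rho_{st}-2i$. Let $(\Omega_j)_{st}$ be the coefficient of level $j$, or zero if there is none. Then $\Omega_j\geq0$, $\Omega_0=\delta$, and $\Omega=\sum_{j\geq0}\Omega_j$. We set
\[
M_r=\sum_{j\geq0}j^r\,\Omega_j,\qquad \Phi(\theta)=\hf(e^{\theta},e^{-\theta})=\sum_{j\geq0}e^{-j\theta}\,\Omega_j.
\]
The odd moments are controlled by the defining property of $f$.

\begin{lemma}\label{lemma:odd}
We have $M_1=U\Omega$ and $\tfrac13(M_3-M_1)=UM_2-2U^3\Omega+8V\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:reflection}, we have $\Phi(-\theta)-\Phi(\theta)=\bigl(E(2\sinh\theta)-\delta\bigr)\Phi(\theta)$. Up to terms of order $\theta^4$, this reads
\[
2\theta M_1+\tfrac13\theta^3M_3=\Bigl(\bigl(2\theta+\tfrac13\theta^3\bigr)U+2\theta^2U^2+8\theta^3V\Bigr)\Bigl(\Omega-\theta M_1+\tfrac12\theta^2M_2\Bigr).
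\]
The coefficients of $\theta$ give $M_1=U\Omega$. The coefficients of $\theta^3$ give
\[
\tfrac13M_3=\tfrac13U\Omega+UM_2-2U^2M_1+8V\Omega,
\]
which is the second claim.
\end{proof}

To compute the second moment we use the numerical decomposition. Define
\[
D=\int_0^1(1-p)\,\Gamma(0,p)\,T'(p^2)\,\Gamma(p,1)\,dp\;\geq\;0.
\]

\begin{lemma}\label{lemma:even}
We have $M_2=U^2\Omega+U\Omega-2D$.
\end{lemma}

\begin{proof}
Let $\nabla=\partial_v-\partial_u$, and let $Y(p)=(\nabla^2\hf)(p,p)$. Note that $\nabla(uv)=u-v$ and $\nabla^2(uv)=-2$. Applying $\nabla^2$ to Lemma~\ref{lemma:ode} and setting $u=v=p$, we get
\[
Y'(p)=Y(p)\,T(p^2)-2\,\Gamma(0,p)\,T'(p^2).
\]
By homogeneity $Y(0)$ is supported on the intervals of rank $2$, where $\hf=v^2$. So $Y(0)=U^2$. Write $J(p)=\Gamma(0,p)T'(p^2)\Gamma(p,1)$. The derivative of $Y(p)\Gamma(p,1)$ is $-2J(p)$, and hence
\[
Y(1)=U^2\Omega-2\int_0^1J(p)\,dp.
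\]
On the other hand, the value of $\nabla^2(u^av^b)$ at $(1,1)$ is $(b-a)^2-(a+b)$. Therefore
\[
Y(1)=M_2-(\partial\hf)(1,1)=M_2-\Omega\,T(1).
\]
Finally, the derivative of $\Gamma(0,p)T(p^2)\Gamma(p,1)$ is $2pJ(p)$, which gives
\[
\Omega\,T(1)=U\Omega+2\int_0^1p\,J(p)\,dp.
\]
The lemma follows by combining the last three displays.
\end{proof}

\subsection{The identity}

\begin{theorem}\label{thm:identity}
In the incidence algebra of the face lattice of any polytope,
\[
X\Omega+UD+\tfrac16\sum_{j\geq2}(j^3-j)\,\Omega_j=\tfrac12U^2\Omega.
\]
In particular, $X\Omega+UD\leq\frac12U^2\Omega$.
\end{theorem}

\begin{proof}
Substituting Lemma~\ref{lemma:even} into Lemma~\ref{lemma:odd}, we obtain
\[
\tfrac13(M_3-M_1)=U^2\Omega-2UD-(U^3-8V)\Omega.
\]
Now recall that $U^3-8V=2X$, and divide by $2$.
\end{proof}

\begin{example}
For the $3$-cube, $f_{\zero\one}=1+2x$, and on the interval $[\zero,\one]$ the identity reads $0+0+12=12$. For the octahedron, $f_{\zero\one}=1+4x$, and each of the six quadrilateral vertex figures contributes $1$ to $UD$. The identity reads $-8+6+14=12$.
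\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:nikulin-intro}]
Inequality \eqref{eq:nikulin} is $X\Omega\leq\frac12U^2\Omega$, evaluated on $[\zero,\one]$.

For the second statement, fix an edge $e$, and let $\QQ$ be the corresponding face of the polar polytope. It has dimension $d-2$ and $n\leq N$ vertices, and its facets correspond to the $2$-faces $t>e$. For each vertex of $\QQ$, the pyramids with that apex over the facets that miss it form a subdivision of $\QQ$. Each facet misses at most $n-d+2$ vertices. Summing Theorem~\ref{thm:inputs}(iii) over the $n$ subdivisions, we get
\[
\omega(e)\leq\Bigl(1-\frac{d-2}{n}\Bigr)\sum_{t>e}\omega(t)\leq\Bigl(1-\frac{d-2}{N}\Bigr)\sum_{t>e}\omega(t),
\]
where $t$ ranges over $2$-faces. Summing over all edges and using \eqref{eq:nikulin} gives
\[
\sum_t\bigl(m(t)-4\bigr)\,\omega(t)\leq\Bigl(1-\frac{d-2}{N}\Bigr)\sum_tm(t)\,\omega(t),
\]
which rearranges to the claim.
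\end{proof}

\section{Cubes and degeneracy}\label{sec:five}

The proof of Theorem~\ref{thm:main} has three steps. First, a $k$-polytope that is not a cube has a definite proportion of flags that witness this fact. Second, Theorem~\ref{thm:identity} converts these witnesses into a bound on the average level of the KLS function. Third, a bounded average level on all faces forces the degeneracy to be exponentially large.

\subsection{Flags of polytopes that are not cubes}

Let $k\geq2$. We call a complete flag $t_0<t_1<\dots<t_{k+1}$ of a $k$-polytope \emph{cubical} if $m_{t_0t_3}=4$ and $m_{t_it_{i+3}}=3$ for $1\leq i\leq k-2$. We use the theorem of Blind and Blind \cite{blind} that a $k$-polytope without triangular $2$-faces has at least $2^k$ vertices, with equality only for the cube.

\begin{lemma}\label{lemma:flags}
If a $k$-polytope is not a cube, then the proportion of its complete flags that are not cubical is at least $1/(2^kk!)$.
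\end{lemma}

\begin{proof}
For $1\leq j\leq k$, let $\sigma_j$ be the involution on complete flags that changes only $t_j$. These involutions generate a transitive group, and $\sigma_i$ commutes with $\sigma_j$ when $|i-j|\geq2$. The two alternating words of length $m_{t_{j-1}t_{j+2}}$ in $\sigma_j$ and $\sigma_{j+1}$ have the same effect on the flag $(t_i)$. So, when applied to a cubical flag, the $\sigma_j$ satisfy the braid relations of the Coxeter group $W$ of type $B_k$, which has order $2^kk!$.

Choose a reduced word for each $w\in W$, and let $\pi_w$ be the permutation of the flags that it defines, with letters applied from left to right. Suppose that the proportion of flags that are not cubical is less than $1/|W|$. Then there is a flag $\varphi$ such that $\pi_w(\varphi)$ is cubical for every $w\in W$.

We claim that every reduced word for $w$ sends $\varphi$ to $\pi_w(\varphi)$. Any two such words are connected by braid moves \cite[Theorem~3.3.1]{bjorner-brenti}. The letters that precede a braid move form a reduced word for a shorter element, so by induction on length they send $\varphi$ to a cubical flag. Hence the move does not change the outcome, and the claim follows.

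By the claim, the set $\{\pi_w(\varphi):w\in W\}$ is closed under every $\sigma_j$, so it contains all complete flags. Thus the polytope has no triangular $2$-face, and it has at most $2^kk!$ complete flags. Each vertex lies in at least $k!$ of them, so there are at most $2^k$ vertices, and the polytope is a cube.
\end{proof}

\subsection{The average level is bounded}

\begin{proposition}\label{prop:bounded}
Suppose that no face of $\PP$ is a $k$-cube, and that every edge lies in at most $B$ triangles. Then $U^2\Omega\preceq K\,U\Omega$, where $K=24k(B+1)2^kk!$.
\end{proposition}

\begin{proof}
Let $|X|$ be the entrywise absolute value of $X$, and set
\[
R=|X|\,\Omega+UD,\qquad L=2^kk!,\qquad \beta=\tfrac12(B+1).
\]

We first bound $R$ from above. Fix a face $z$. If $t\leq z$ is a triangle and $e$ is one of its three edges, then $\Omega_{tz}\leq\Omega_{ez}$ by Theorem~\ref{thm:inputs}(ii). Hence the sum of $\Omega_{tz}$ over all triangles $t\leq z$ is at most $\frac B3\sum_e\Omega_{ez}=\frac B6(U^2\Omega)_{\zero z}$. Twice this sum is the difference between $|X|\Omega$ and $X\Omega$ on $[\zero,z]$. So Theorem~\ref{thm:identity} gives
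\begin{equation}\label{eq:R-upper}
R\preceq\bigl(\tfrac12+\tfrac B3\bigr)U^2\Omega\preceq\beta\,U^2\Omega.
\end{equation}

Next we bound $R$ from below. An $m$-gon has $2m$ complete flags. We have $2m\leq10|m-4|$ if $m\neq4$, and $2m\leq10(m-3)$ if $m\neq3$. Applying Lemma~\ref{lemma:flags} to each $k$-face therefore yields
\begin{equation}\label{eq:witness}
U^{k+1}\preceq10L\Bigl(|X|\,U^{k-2}+\sum_{i=1}^{k-2}U^i\tau_1U^{k-2-i}\Bigr).
\end{equation}
Let $0\leq p\leq\frac12$. By Theorem~\ref{thm:decomposition} and \eqref{eq:gamma-lower},
\[
|X|\,\Omega\geq\frac{p^{k-2}}{(k-2)!}\,|X|\,U^{k-2}\,\Gamma(p,1).
\]
Restricting the integral that defines $D$ to $[0,p]$, and using \eqref{eq:T-bounds} and \eqref{eq:gamma-lower}, we get
\[
UD\geq U\Bigl(\int_0^pe^{aU}\tau_1e^{(p-a)U}\,da\Bigr)\Gamma(p,1)\geq\frac{p^{k-2}}{(k-2)!}\sum_{i=1}^{k-2}U^i\tau_1U^{k-2-i}\,\Gamma(p,1).
\]
Together with \eqref{eq:witness}, these two inequalities show that
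\begin{equation}\label{eq:R-lower}
\frac{p^{k-2}}{(k-2)!}\,U^{k+1}\,\Gamma(p,1)\preceq10L\,R\qquad\text{for $0\leq p\leq\tfrac12$}.
\end{equation}

To conclude, let $Q(p)=\sum_{j=0}^{k-2}(pU)^j/j!$. By \eqref{eq:gamma-lower},
\begin{equation}\label{eq:Q}
pU\,Q(p)\leq(k-1)\,e^{pU}\leq(k-1)\,\Gamma(0,p).
\end{equation}
Fix $0<q\leq\frac12$. Integrate the derivative of $Q(p)\Gamma(p,1)$ over $[0,q]$, and multiply on the left by $U^2$. The result is
\begin{multline*}
U^2\Omega=U^2Q(q)\,\Gamma(q,1)+\int_0^q\frac{p^{k-2}}{(k-2)!}\,U^{k+1}\,\Gamma(p,1)\,dp\\
+\int_0^qU^2Q(p)\bigl(T(p^2)-U\bigr)\Gamma(p,1)\,dp.
\end{multline*}
By \eqref{eq:Q}, the first term is at most $\frac{k-1}{q}\,U\Omega$. By \eqref{eq:R-lower}, the second is $\preceq10Lq\,R$. By \eqref{eq:T-bounds} and \eqref{eq:Q}, the third is at most
\[
(k-1)\int_0^qp\;U\,\Gamma(0,p)\,T'(p^2)\,\Gamma(p,1)\,dp\leq2(k-1)q\,UD\leq2Lq\,R.
\]
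Using \eqref{eq:R-upper}, we arrive at
\[
U^2\Omega\preceq\frac{k-1}{q}\,U\Omega+12L\beta q\,U^2\Omega.
\]
For $q=1/(24L\beta)$ this gives $U^2\Omega\preceq48(k-1)L\beta\,U\Omega\preceq K\,U\Omega$.
\end{proof}

\subsection{A bounded average level forces exponential growth}

\begin{proposition}\label{prop:growth}
Let $\PP$ be a $d$-polytope with $d\geq1$, and suppose that $U^2\Omega\preceq K\,U\Omega$ for some $K\geq1$. Then $\dg(\PP)\geq c(1+c)^{d-1}$, where $c=1/(6K^2)$.
\end{proposition}

\begin{proof}
For $0\leq n\leq d$, define
\[
\Psi_n(u,v)=n!\sum_{\dim z=n}(U\hf)_{\zero z}(u,v)\,(U^{d-n})_{z\one}.
\]
This polynomial is homogeneous of degree $n$. It is a non-negative combination of monomials $u^iv^j$ with $i\leq j$. By Lemma~\ref{lemma:ode} we have $\partial(U\hf)=U\hf\,U+U\hf\,(T(uv)-U)$. Hence, for $n\geq1$,
\begin{equation}\label{eq:source}
\tfrac1n\,\partial\Psi_n=\Psi_{n-1}+S_n,
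\end{equation}
where $S_n$ is also a non-negative combination of monomials $u^iv^j$ with $i\leq j$.

Put $\theta=1/K$, $a_n=\Psi_n(1,1)$, and $b_n=\Psi_n(e^\theta,e^{-\theta})$. Then $a_0=b_0$ is the number of complete flags, and $\dg(\PP)=a_d/a_0$ by \eqref{eq:dg}. Evaluating \eqref{eq:source} at $(1,1)$ gives
\[
a_n-a_{n-1}=S_n(1,1)\geq0.
\]
Now evaluate at $(e^\theta,e^{-\theta})$. There the operator $\frac1n\partial$ multiplies the value of $u^iv^j$, with $i+j=n$, by $(ie^{-\theta}+je^\theta)/n$. This factor is at least $\cosh\theta$ when $i\leq j$. Also $S_n(e^\theta,e^{-\theta})\leq S_n(1,1)$. Thus
\[
b_n\cosh\theta\leq b_{n-1}+a_n-a_{n-1}.
\]
Summing these inequalities, and using $a_0=b_0$, we obtain
\begin{equation}\label{eq:summed}
(\cosh\theta-1)(b_1+\dots+b_n)\leq a_n\qquad\text{for $1\leq n\leq d$}.
\end{equation}

It remains to compare $b_n$ with $a_n$. Fix a non-empty face $z$, and give each level $j$ the weight $(U\Omega_j)_{\zero z}$. By Lemma~\ref{lemma:odd}, the average level is $(U^2\Omega)_{\zero z}/(U\Omega)_{\zero z}$, which is at most $K$. Jensen's inequality then gives $(U\Phi(\theta))_{\zero z}\geq e^{-K\theta}(U\Omega)_{\zero z}$, and so $b_n\geq a_n/e$.

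Since $\cosh\theta-1\geq\theta^2/2$ and $2e<6$, inequality \eqref{eq:summed} implies that
\[
a_n\geq c\,(a_1+\dots+a_n)\qquad\text{for $1\leq n\leq d$}.
\]
So the partial sums $a_1+\dots+a_n$ grow by a factor of at least $1+c$ at each step. Therefore $a_d\geq c(1+c)^{d-1}a_1\geq c(1+c)^{d-1}a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the conclusion fails, then Propositions~\ref{prop:bounded} and~\ref{prop:growth} give $\dg(\PP)\geq c(1+c)^{d-1}$, contrary to the hypothesis.
\end{proof}

\subsection{Upper bounds for the degeneracy}

\begin{lemma}\label{lemma:dg}
Let $\PP$ be a $d$-polytope.
\begin{enumerate}[\normalfont(i)]
\item Let $0\leq h<d$ and $r\geq 0$ be integers. If every $h$-face lies in at most $d-h+r$ facets, then $\dg(\PP)\leq d^h\binom{d+r}{r}$.
\item Let $\PP'$ be obtained by a sufficiently small generic displacement of the facets of $\PP$. Then $\dg(\PP)$ is at most the number of vertices of $\PP'$ divided by the number of vertices of $\PP$.
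\end{enumerate}
\end{lemma}

\begin{proof}
On non-trivial intervals all levels are at least $1$, so $\Omega_{st}\leq(M_1)_{st}=(U\Omega)_{st}$ for $s<t$. Applying this $h$ times gives
\[
(U\Omega)_{\zero\one}\leq(U^{h+1}\Omega)_{\zero\one}=\sum_{\dim t=h}(U^{h+1})_{\zero t}\,\omega(t).
\]
The face of the polar polytope that corresponds to an $h$-face $t$ has dimension $d-h-1$ and at most $d-h+r$ vertices. A triangulation of it with no new vertices has at most $\binom{d-h+r}{r}\leq\binom{d+r}{r}$ maximal simplices. So $\omega(t)\leq\binom{d+r}{r}$ by Theorem~\ref{thm:inputs}(iii). The interval $[t,\one]$ has at least $(d-h)!$ maximal chains, whence
\[
(U^{d+1})_{\zero\one}\geq(d-h)!\sum_{\dim t=h}(U^{h+1})_{\zero t}.
\]
Part (i) now follows from \eqref{eq:dg}.

For (ii), the normal fan of $\PP'$ is simplicial and refines that of $\PP$. It therefore triangulates every facet of the polar of $\PP$, and the maximal simplices correspond to the vertices of $\PP'$. By Theorem~\ref{thm:inputs}(iii), the number $(U\Omega)_{\zero\one}=\sum_{\dim t=0}\omega(t)$ is at most the number of vertices of $\PP'$. Since each vertex of $\PP$ lies in at least $d!$ complete flags, the claim follows from \eqref{eq:dg}.
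\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
Let $d\geq3$. In case (i), Lemma~\ref{lemma:dg}(i) applies with some $r\leq\varepsilon d+h\leq2\varepsilon d$. This gives
\[
\log\dg(\PP)\leq\Bigl(\varepsilon+2\varepsilon\log\frac{e(1+2\varepsilon)}{2\varepsilon}\Bigr)d.
\]
In case (ii), Lemma~\ref{lemma:dg}(ii) gives $\log\dg(\PP)\leq\varepsilon d$. Choose $\varepsilon$ so small that both coefficients of $d$ are less than $\log(1+c)$. Then Theorem~\ref{thm:main} applies for all large $d$.
\end{proof}

\section{Final remarks}\label{sec:six}

\begin{remark}
In a simple polytope, an edge $e$ that lies in $\ell-1$ triangles lies in an $\ell$-simplex. To see this, consider the $\ell$-face spanned by these triangles. Take its $\ell-1$ facets that contain $e$, together with the facet at each endpoint of $e$ that does not contain $e$. These cut out a simplex whose vertices are the vertices of the triangles, so the face equals this simplex. Hence Theorem~\ref{thm:main}, with $B=\ell-2$, reproves Conjecture~\ref{conj:kalai} for simple polytopes, with much weaker bounds than those of \cite{deloera}. For non-simple polytopes we do not know how to pass from many triangles to a simplex.
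\end{remark}

The hypothesis of Theorem~\ref{thm:main} only needs to hold for one face of $\PP$. Consequently, an affirmative answer to the next question would settle the case $\ell=2$ of Conjecture~\ref{conj:kalai} for all polytopes.

\begin{question}
Given $\varepsilon>0$ and $n$, does every polytope of sufficiently high dimension have a face $\QQ$ with $\dim\QQ\geq n$ and $\dg(\QQ)\leq e^{\varepsilon\dim\QQ}$?
\end{question}

\end{document}
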